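\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\title{Subgroup separability of Basilica groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The generalized Basilica group $G_{m,s}$ is an $s$-generated
  torsion-free weakly branch group acting on the $m$-adic rooted tree.
  We prove that $G_{m,s}$ is subgroup separable if and only if $s=2$.
  In particular, the Basilica group is subgroup separable.  The main
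  step, valid for all $s$, is that no finitely generated subgroup of
  $G_{m,s}$ has a maximal subgroup of infinite index.
\end{abstract}

\maketitle

\section{Introduction}

A group is \textit{subgroup separable}, or LERF, if each of its
finitely generated subgroups is an intersection of subgroups of finite
index.  Free groups, polycyclic groups and surface groups are the
classical examples.  Examples of a different kind act on rooted trees.
Grigorchuk and Wilson~\cite{GW} proved that the first Grigorchuk group
is subgroup separable, Garrido~\cite{Garrido} did the same for the
Gupta--Sidki $3$-group, and Francoeur and Leemann~\cite{FL} for all
torsion GGS-groups.  All three proofs rest on the subgroup induction
property, which a weakly branch group can have only if it is a torsion
group; see~\cite{FL}.

Our subject is the best-known torsion-free weakly branch group, the
Basilica group of Grigorchuk and \.Zuk~\cite{GZ}.  It is the iterated
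monodromy group of $z^2-1$, and it was the first group shown to be
amenable but not subexponentially amenable~\cite{GZ,BV}.  We treat it
as a member of the family of generalized Basilica groups
$G_{m,s} = \langle a_0,\ldots,a_{s-1}\rangle$, for $m,s \ge 2$, given
by the recursion
\begin{equation} \label{eq:recursion}
  a_0 = (a_{s-1},1,\ldots,1)\sigma, \qquad
  a_i = (a_{i-1},1,\ldots,1) \quad \text{for $1 \le i \le s-1$},
\end{equation}
where $\sigma$ is an $m$-cycle.  These are the groups
$\mathrm{Bas}_s(\mathcal{O}_m)$ of Petschick and Rajeev~\cite{PR}.
The Basilica group is $G_{2,2}$, the $p$-Basilica groups
of~\cite{DFNT} are the groups $G_{p,2}$, and $G_{2,3}$ is the iterated
monodromy group of Douady's rabbit polynomial; see~\cite{BN}.

Two standard properties that imply subgroup separability have recently
been shown to fail for the Basilica group.  Fari\~na-Asategui and
Merladet Urig\"uen~\cite{FM} proved that it has finitely generated
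subgroups that are not virtual retracts, and D'Angeli and
Rodaro~\cite{DR} proved that it is not double coset separable.  As far
as we know, subgroup separability itself has remained undecided, and
no finitely generated torsion-free weakly branch group was known to
have this property.

\begin{problem}
  Is the Basilica group subgroup separable?  More generally, which of
  the groups $G_{m,s}$ are subgroup separable?
\end{problem}

We answer both questions.

\begin{theorem} \label{thm:main}
  Let $m,s \ge 2$.  The group $G_{m,s}$ is subgroup separable if and
  only if $s=2$.  In particular, the Basilica group and all
  $p$-Basilica groups are subgroup separable, while the iterated
  monodromy group of the rabbit polynomial is not.
\end{theorem}

If $g$ lies in the profinite closure of a finitely generated subgroup
$H$, then $H$ is dense in $\langle H,g \rangle$.  So we need to
control dense subgroups, not only in $G_{m,s}$ but in all its finitely
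generated subgroups.

\begin{theorem} \label{thm:dense}
  Let $m,s \ge 2$ and let $L$ be a finitely generated subgroup of
  $G_{m,s}$.  Then no proper subgroup of $L$ is dense in the profinite
  topology of~$L$.  Consequently, every maximal subgroup of $L$ has
  finite index.
\end{theorem}

For $L = G_{2,2}$ this is due to Francoeur~\cite{Francoeur}.
Extensions to $p$-Basilica groups and to further groups of Basilica
type were given in~\cite{DFNT} and~\cite{RT}.  These results concern
the whole group.  The two theorems above pass to commensurable groups,
that is, to groups with isomorphic subgroups of finite index.

\begin{corollary} \label{cor:main}
  Let $\Lambda$ be commensurable with a finitely generated subgroup of
  $G_{m,s}$.  Then all maximal subgroups of $\Lambda$ have finite
  index.  If $s=2$, then $\Lambda$ is subgroup separable.
\end{corollary}

Our method is the one that Alexoudas, Klopsch and
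Thillaisundaram~\cite{AKT} used for multi-edge spinal groups, building
on work of Pervova~\cite{Pervova}.  One lifts the recursion to a free
product and obtains a length function that does not increase under
projection to subtrees.  Density provides elements with prescribed
exponent sums, and length reduction then shows that some projection of
a dense subgroup is the whole group.  In~\cite{AKT} the elements are
shortened one at a time, towards a known generating set.  For an
arbitrary subgroup $L$ there is no such target, so we shorten whole
subgroups, taking as length the number of edges of a Stallings graph.
The graphs that cannot be shortened have a rigid shape, and we call
them necklace graphs.  The subgroups they define take over the role
that the whole group plays in the subgroup induction property.

The reduction uses that all generators in~\eqref{eq:recursion} have
their non-trivial section at the same vertex.  We do not know which
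other iterated monodromy groups of quadratic polynomials are subgroup
separable.

\section{Preliminaries}

We fix $m,s \ge 2$ and write $G = G_{m,s}$.  Groups act on the right,
with $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$.  We write $H'$ for the
commutator subgroup of a group $H$ and put $\gamma_3(H) = [H',H]$.

\subsection{The tree and its automorphisms}
Let $X = \Z/m\Z$ and let $T$ be the rooted tree of finite words
over~$X$.  Its $k$th \textit{layer} is~$X^k$, and $T_u$ is the subtree
of words with prefix~$u$.  The \textit{section} $f_u$ of
$f \in \Aut(T)$ is defined by $(uv)^f = u^f v^{f_u}$.  The notation
$f = (f_0,\ldots,f_{m-1})\rho$ lists the sections of $f$ in the first
layer and the permutation $\rho$ that $f$ induces on~$X$.  We write
$\lambda_u(g)$ for the automorphism that acts as $g$ on $T_u$ and
fixes all other vertices.

For $K \le \Aut(T)$, let $\stab_K(u)$ be the stabilizer of a
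vertex~$u$, and let $\stab_K(k)$ be the pointwise stabilizer of~$X^k$.
To avoid ambiguity, the second notation is used only with the letters
$k$ and~$l$.  The \textit{projection} of $K$ at $u$ is the group
$K_u = \{ f_u \mid f \in \stab_K(u) \}$.  We constantly use the rules
\begin{equation} \label{eq:rules}
  (K_u)_v = K_{uv}, \qquad (K^f)_{u^f} = (K_u)^{f_u}, \qquad
  \lambda_u(g)^f = \lambda_{u^f}(g^{f_u}).
\end{equation}
Taking sections gives an embedding
\[
\psi_k \colon \stab_K(k) \longrightarrow \prod\nolimits_{v \in X^k} K_v,
\]
and the image of $\stab_K(k)$ in each factor has finite index.  We also
recall an observation of Grigorchuk~\cite{Grigorchuk}.

\begin{lemma} \label{lem:commutator}
  Let $N \trianglelefteq P \le \Aut(T)$, and suppose that $N$ moves
  the vertex~$w$.  If $\lambda_w(A) \le P$ for some $A \le \Aut(T)$,
  then $\lambda_w(A') \le N$.
\end{lemma}

\begin{proof}
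  Let $g \in N$ move $w$, and let $x,y \in \lambda_w(A)$.  As $x^g$
  commutes with $x$ and $y$, we have $[x,y] = [[g,x],y] \in N$.
\end{proof}

\subsection{Generalized Basilica groups}
In~\eqref{eq:recursion} we take $\sigma \colon x \mapsto x+1$, and we
read the indices of the generators modulo~$s$.  We need two facts
from~\cite[Theorems~1.6 and~1.9]{PR}, namely
\begin{equation} \label{eq:PR}
  G/G' \cong \Z^s, \qquad \text{and} \qquad
  G'/\gamma_3(G) \cong \Z \quad \text{if $s=2$}.
\end{equation}
By the first, the exponent sums of the generators define a
homomorphism $\epsilon = (\epsilon_0,\ldots,\epsilon_{s-1}) \colon G
\to \Z^s$ with kernel~$G'$.  By the second, for $s=2$ the quotient
$G/\gamma_3(G)$ is the integral Heisenberg group, that is, the free
nilpotent group of class two on $a_0,a_1$.

Let $F$ be the free group on $\hat a_0,\ldots,\hat a_{s-1}$, and let
$\pi \colon F \to G$ be the natural epimorphism.  We let $F$ act on
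$T$ via~$\pi$, and we write $\epsilon$ also for $\epsilon \circ \pi$.
The formulae~\eqref{eq:recursion} define a homomorphism
$F \to F \wr \Sym(X)$.  Hence elements $f \in F$ have sections
$f_u \in F$, and subgroups $K \le F$ have projections $K_u \le F$.
These satisfy the first two rules in~\eqref{eq:rules}, and
$\pi(K_u) = \pi(K)_u$.

Let $\tau$ be the automorphism of $\Z^s$ given by
$(\tau y)_i = y_{i+1}$.  Checking on generators, we see that
\begin{equation} \label{eq:sum}
  \sum\nolimits_{x \in X} \epsilon(f_x) = \tau\epsilon(f)
\end{equation}
for all $f$ in $F$ or~$G$.  If $x$ lies in a cycle of $f$ on $X$ of
length~$n$, then $f^n$ fixes $x$, and $(f^n)_x$ is the product of the
sections of $f$ along this cycle.  Summing over the cycles, we obtain
\begin{equation} \label{eq:transfer}
  \tau\epsilon(K) \subseteq \sum\nolimits_{x \in X} \epsilon(K_x)
\end{equation}
for every subgroup $K$ of $F$ or~$G$.

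\subsection{The profinite topology}
Unless stated otherwise, every group carries its own profinite
topology.  All homomorphisms are then continuous, and finite direct
products carry the product topology.  A subgroup of finite index is
open and closed, and the topology induced on it is its profinite
topology.  Subgroups of $\Aut(T)$ are residually finite.  By a theorem
of Mal'cev~\cite{Malcev}, every subgroup of a finitely generated
nilpotent group is closed.

\begin{lemma} \label{lem:subdirect}
  Let $A_1,\ldots,A_n$ be groups in which every normal subgroup of
  every finite-index subgroup is closed.  Let
  $P \le A_1 \times \cdots \times A_n$ be a subgroup whose image in
  each factor has finite index.  Then $P$ is closed.
\end{lemma}

\begin{proof}
  We use induction on~$n$, the case $n=1$ being clear.  Let $B$ and $C$
  be the images of $P$ in $A_1 \times \cdots \times A_{n-1}$ and
  in~$A_n$.  By induction, all finite-index subgroups of $B$ are closed
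  in $A_1 \times \cdots \times A_{n-1}$.  Hence $B \times C$ is closed
  in the full product, and the topology induced on it is its profinite
  topology.  So it suffices to show that $P$ is closed in $B \times C$.

  The subgroup $N = \{ c \in C \mid (1,c) \in P \}$ is normal in~$C$
  and hence closed.  Thus $Q = C/N$ is residually finite.  There is a
  homomorphism $\theta \colon B \to Q$ such that
  $P = \{ (b,c) \in B \times C \mid \theta(b) = cN \}$.  Therefore $P$
  is the preimage of the diagonal of $Q \times Q$ under a
  homomorphism, and this diagonal is closed.
\end{proof}

\section{Length reduction} \label{sec:length}

Here we define the length of a finitely generated subgroup of $F$ and
determine the subgroups whose length cannot be reduced by projecting.
For background on graphs and free groups, see~\cite{Stallings}.

\subsection{The length of a subgroup}
A \textit{labelled graph} $\Gamma$ is a finite connected directed
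graph, possibly with loops and multiple edges, in which each edge has
a label in $\Z/s\Z$.  Edges with label $i$ are called
\textit{$i$-edges}.  A path may traverse edges in either direction.
It \textit{spells} an element of $F$, each $i$-edge contributing
$\hat a_i^{\pm1}$.  The closed paths at a vertex $u$ spell a subgroup
$F(\Gamma,u)$ of~$F$.  We say that $\Gamma$ \textit{represents}
$K \le F$ if $K$ is conjugate to $F(\Gamma,u)$.  This does not depend
on~$u$.

The \textit{length} $\partial(K)$ of a finitely generated subgroup
$K \le F$ is the least number of edges of a labelled graph
representing~$K$.  A graph attaining it is \textit{minimal}.  A
minimal graph has no vertex of degree one, as such a vertex could be
deleted.  It also has no two edges with the same label and the same
terminal vertex, as these could be folded together.

Given a labelled graph $\Gamma$, we form an $m$-sheeted covering
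$\Gamma \times X$ as follows.  An $i$-edge $e$ from $u$ to $w$ has
lifts $(e,x)$, for $x \in X$.  The lift $(e,x)$ leads from $(u,x)$ to
$(w,x)$ if $i \ne 0$, and from $(u,x)$ to $(w,x+1)$ if $i=0$.  We call
$(e,0)$ \textit{marked} and give it the label $i-1$.  The other lifts
are \textit{blank} and spell~$1$.  By~\eqref{eq:recursion}, if a path
from $u$ to $w$ spells $f$, then its lift at $(u,x)$ ends at $(w,x^f)$
and spells~$f_x$.

A \textit{blank component} is a component of the subgraph formed by
all vertices and all blank edges.  Let $D(\Gamma)$ be the possibly
disconnected graph obtained by contracting each blank component to a
point, and let $[u,x]$ denote the image of $(u,x)$.  We identify the
edges of $D(\Gamma)$ with those of $\Gamma$, via
$(e,0) \leftrightarrow e$.  If $K = F(\Gamma,u)$, then the components
of $D(\Gamma)$ correspond to the orbits of $K$ on~$X$, and the closed
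paths at $[u,x]$ spell exactly the elements of~$K_x$.  Taking $\Gamma$
minimal, we conclude that
\begin{equation} \label{eq:length}
  \sum\nolimits_{x} \partial(K_x) \le \partial(K),
\end{equation}
where $x$ runs over representatives for the $K$-orbits on~$X$.

\begin{definition}
  A finitely generated subgroup $K \le F$ is \textit{stable} if every
  layer of $T$ contains a vertex $v$ with
  $\partial(K_v) = \partial(K)$.
\end{definition}

This is modelled on the stable elements of~\cite{BN}.  The trivial
group is stable.  If $K \ne 1$ is stable, then by~\eqref{eq:length}
the vertices $x \in X$ with $K_x \neq 1$ form one orbit, and these
$K_x$ are stable of length~$\partial(K)$.

\begin{lemma} \label{lem:stabilize}
  For every finitely generated $K \le F$ there is a $k$ such that
  $K_v$ is stable for all $v \in X^k$.
\end{lemma}

\begin{proof}
  Let $\ell_k$ be the sum of the lengths $\partial(K_v)$ over
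  representatives $v$ for the $K$-orbits on~$X^k$.  Let $n_k$ be the
  number of non-zero terms in this sum.  The $K$-orbits on $X^{k+1}$
  below the orbit of $v$ correspond to the $K_v$-orbits on~$X$.  So
  by~\eqref{eq:length} the sequence $\ell_k$ is non-increasing, and
  hence eventually constant.  From then on \eqref{eq:length} is an
  equality for each~$K_v$, so that $n_k$ is non-decreasing.  As
  $n_k \le \ell_k$, it too is eventually constant.  If both sequences
  are constant from $k$ onwards, then each non-zero term is passed on
  unchanged to a single orbit in each subsequent layer.  Thus all
  $K_v$ with $v \in X^k$ are stable.
\end{proof}

\subsection{Necklace graphs}
Let $\Gamma$ be a labelled graph with edge set~$E$.  Let $E_i$ be the
set of $i$-edges and put $d_i = |E_i|$.  The \textit{$i$-beads} of
$\Gamma$ are the components that remain when the $i$-edges are
deleted.  Consider the condition
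\begin{enumerate}
\item[(N$_i$)] either $d_i=0$, or $d_i$ is coprime to $m$ and
  contracting each $i$-bead to a point turns $\Gamma$ into a directed
  cycle.
\end{enumerate}

\begin{definition}
  A \textit{necklace graph} is a labelled graph that satisfies (N$_i$)
  for all~$i$.  A subgroup of $F$ represented by a necklace graph is a
  \textit{necklace subgroup}.
\end{definition}

Let $Z(\Gamma) \le \Z^E$ be the group of integral $1$-cycles
of~$\Gamma$.  Its image in $\Z^{E_i}$ is the cycle group of the graph
obtained by contracting the $i$-beads.  Therefore, if $d_i$ is
non-zero and coprime to~$m$, we have
\begin{equation} \label{eq:criterion}
  \text{(N$_i$) holds} \iff
  \text{the image of $Z(\Gamma)$ in $\Z^{E_i}$ is $\Z\cdot(1,\ldots,1)$}.
\end{equation}

\begin{lemma} \label{lem:derived}
  Suppose that the $0$-beads of $\Gamma$ are $Q_j$ and the $0$-edges
  are $e_j$, for $j \in \Z/d\Z$ with $d \geq 1$, where $e_j$ leads
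  from $Q_j$ to~$Q_{j+1}$.  Then $u \mapsto [u,0]$ identifies the
  vertices of $\Gamma$ with those of~$D(\Gamma)$.  The edges outside
  $E_0$ keep their end points, and in $D(\Gamma)$ the edge $e_j$ leads
  from $Q_j$ to~$Q_{j+m}$.

  In particular, $D(\Gamma)$ has $\gcd(d,m)$ components, each
  containing an edge.  If $\gcd(d,m)=1$, then
  $Z(D(\Gamma)) = Z(\Gamma)$.
\end{lemma}

\begin{proof}
  For $x \ne 0$ the connected subgraph $Q_j \times \{x\}$ is blank.
  The only other blank edges are the $(e_j,x)$ with $x \ne 0$, and
  $(e_j,x)$ leads from $Q_j \times \{x\}$ to $Q_{j+1} \times \{x+1\}$.
  So exactly one blank edge leaves each $Q_j \times \{x\}$ with
  $x \ne 0$, and none starts in the sheet $x=0$.  Following these
  edges, we always reach that sheet.  Hence every blank component
  contains exactly one vertex of the form~$(u,0)$.  The marked edge
  $(e_j,0)$ ends in $Q_{j+1} \times \{1\}$, and $m-1$ blank steps lead
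  from there to a vertex of $Q_{j+m} \times \{0\}$.  This proves all
  assertions except the last.

  For $z \in Z(\Gamma)$, the sum of the $m$ lifts of $z$ is a cycle of
  $\Gamma \times X$, and it contracts to~$z$.  Thus
  $Z(\Gamma) \le Z(D(\Gamma))$.  If $D(\Gamma)$ is connected, the two
  groups have the same rank, because the graphs have the same numbers
  of vertices and edges.  Both are direct summands of $\Z^E$, so they
  are equal.
\end{proof}

Suppose that $\Gamma$ satisfies (N$_0$), and let $K = F(\Gamma,u)$.
If $d_0>0$, put $\Gamma^* = D(\Gamma)$.  In this case
$\Gamma \times X$ is connected and $K$ is transitive on~$X$.  If
$d_0=0$, let $\Gamma^*$ be $\Gamma$ with all labels lowered by one.
In this case $D(\Gamma)$ consists of $\Gamma^*$ and $m-1$ isolated
points, $K$ fixes $X$ pointwise, and $K_x=1$ for $x \neq 0$.  In both
cases
\begin{equation} \label{eq:star}
  K_0 = F(\Gamma^*,u) \qquad \text{and} \qquad Z(\Gamma^*) = Z(\Gamma).
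\end{equation}
By~\eqref{eq:criterion}, the graph $\Gamma$ satisfies (N$_i$) if and
only if $\Gamma^*$ satisfies (N$_{i-1}$).

\begin{lemma} \label{lem:necklace}
  Let $K \ne 1$ be represented by a necklace graph $\Gamma$.
  \begin{enumerate}
  \item[(1)] We have $K \cap \ker\epsilon = K'$ and
    $\epsilon(K) \cong Z(\Gamma)$, and $\epsilon_i(K) = d_i\Z$ for
    all~$i$.
  \item[(2)] The action of $K$ on $X$ is trivial or transitive.
  \item[(3)] For each $k$, the vertices $v \in X^k$ with $K_v \ne 1$
    form a single $K$-orbit.  For these $v$, the group $K_v$ is a
    necklace subgroup with $\epsilon(K_v) = \tau^k\epsilon(K)$.  If
    $K = F(\Gamma,u)$, then the orbit contains~$0^k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:rules} we may assume that $K = F(\Gamma,u)$.  Let
  $f \in K$ be spelled by a closed path with homology class $z$.
  By~\eqref{eq:criterion}, all $i$-edges have the same coefficient
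  in~$z$.  This coefficient can be any integer, and $\epsilon_i(f)$ is
  $d_i$ times the coefficient.  So $\epsilon(f)$ determines~$z$, which
  gives~(1).  Part~(2), and part~(3) for $k=1$, follow from the
  discussion above.  Induction on $k$ completes the proof.
\end{proof}

\begin{proposition} \label{prop:stable}
  Every stable subgroup of $F$ is a necklace subgroup.
\end{proposition}

\begin{proof}
  Let $K \ne 1$ be stable.  We may assume that $K = F(\Gamma,u)$ with
  $\Gamma$ minimal.  Some $K_x$ has length~$\partial(K)$.  Therefore
  all edges of $D(\Gamma)$ lie in one component~$\Delta$, and $\Delta$
  is minimal.

  We first show that $\Gamma$ satisfies (N$_0$), and we may suppose
  that $d_0>0$.  Let $Q$ be a $0$-bead.  The subgraph $Q \times \{1\}$
  is blank and connected, and it contains the terminal vertex of
  $(e,0)$ for every $0$-edge $e$ ending in~$Q$.  We draw two
  conclusions.

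  \smallskip

  \noindent (a) \textit{At most one $0$-edge ends in $Q$.}  Otherwise
  $\Delta$ would have two edges with the same label and the same
  terminal vertex.

  \smallskip

  \noindent (b) \textit{If a $0$-edge $e$ ends in $Q$, then some
    $0$-edge starts in $Q$.}  Otherwise $Q \times \{1\}$ would be a
  whole blank component, and by~(a) it would meet only the marked edge
  $(e,0)$.  This would give a vertex of degree one in~$\Delta$.

  \smallskip

  Now contract the $0$-beads of~$\Gamma$.  By~(b) the resulting
  connected graph contains a directed cycle, so it has at least as
  many edges as vertices.  By~(a), every vertex then has in-degree
  exactly one.  By~(b) every out-degree is positive, and hence equal
  to one.  So the graph is a directed cycle.  As all edges of
  $D(\Gamma)$ lie in one component, Lemma~\ref{lem:derived} shows that
  $\gcd(d_0,m)=1$.  This proves (N$_0$).

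  It follows that $\Delta = \Gamma^*$, and this is a minimal graph for
  the stable group~$K_0$.  We may therefore repeat the argument, and
  all the graphs $\Gamma, \Gamma^*, \Gamma^{**}, \ldots$ satisfy
  (N$_0$).  Condition (N$_0$) for the $i$th iterate is equivalent to
  (N$_i$) for~$\Gamma$.
\end{proof}

\subsection{Subgroups with the same exponent sums}

\begin{lemma} \label{lem:rigid}
  If $K \le L$ are necklace subgroups with
  $\epsilon(K) = \epsilon(L)$, then $K=L$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:necklace}(1) we may assume that $K \ne 1$.  Let
  $\Gamma$ and $\Delta$ be necklace graphs representing $K$ and~$L$.
  In a necklace graph, distinct edges with the same label have
  distinct initial vertices and distinct terminal vertices, and every
  edge lies on a simple cycle.  Hence $\Gamma$ and $\Delta$ are the
  cores of the coverings of the $s$-petalled rose that correspond to
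  $K$ and~$L$.  The covering map given by the inclusion $K \le L$
  restricts to a label-preserving morphism
  $\phi \colon \Gamma \to \Delta$.  It suffices to show that $\phi$ is
  an isomorphism.

  Since $\epsilon_i(K) = \epsilon_i(L)$, the two graphs have the same
  number of $i$-edges, for each~$i$.  If this number is positive, then
  $\phi$ maps $i$-beads into $i$-beads and induces a morphism between
  two directed cycles of equal length.  Such a morphism is bijective.
  So $\phi$ is bijective on edges, and in particular surjective on
  vertices.  Finally, $Z(\Gamma) \cong \epsilon(K) = \epsilon(L) \cong
  Z(\Delta)$, so the two graphs have the same number of vertices.
\end{proof}

\begin{proposition} \label{prop:full}
  Let $L \le F$ be a necklace subgroup, and let $K \le L$ be any
  subgroup with $\epsilon(K) = \epsilon(L)$.  Then $K_v = L_v$ for all
  sufficiently long words~$v$.
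\end{proposition}

\begin{proof}
  Passing to a subgroup of $K$ with the same image under $\epsilon$,
  we may assume that $K$ is finitely generated.  We claim that
  $\epsilon(K_v) = \epsilon(L_v)$ for all~$v$.  By
  Lemma~\ref{lem:necklace}(3) and induction, it suffices to prove this
  for $v \in X$.  Conjugating both groups, we may assume that
  $L = F(\Gamma,u)$ for a necklace graph~$\Gamma$.

  If $d_0=0$, then $K_x = L_x = 1$ for $x \ne 0$.  If $d_0>0$, then
  $\epsilon_0(K) = d_0\Z$ and $\gcd(d_0,m)=1$, so that $K$ is
  transitive on~$X$.  In this case neither $\epsilon(K_x)$ nor
  $\epsilon(L_x)$ depends on~$x$.  In both cases \eqref{eq:transfer}
  gives
  \[
  \epsilon(K_0) \supseteq \tau\epsilon(K) = \tau\epsilon(L) = \epsilon(L_0),
  \]
  and the claim follows.

  By Lemma~\ref{lem:stabilize} and Proposition~\ref{prop:stable},
  there is a layer in which all $K_v$ are necklace subgroups.
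  Lemma~\ref{lem:rigid} yields $K_v=L_v$ in this layer, and hence in
  all deeper layers.
\end{proof}

\section{Necklace groups} \label{sec:groups}

We now return to~$G$.  A \textit{necklace group} is the image
$H = \pi(K)$ of a necklace subgroup $K \le F$.  Paths in a labelled
graph will from now on spell elements of~$G$.

By Lemma~\ref{lem:necklace}, we have $H \cap G' = H'$, and the
smallest number of generators of $H$ is the rank of~$\epsilon(H)$.  If
$H \ne 1$, then for each $k$ the set
\[
O_k = \{ v \in X^k \mid H_v \ne 1 \}
\]
is an $H$-orbit.  The groups $H_v$ with $v \in O_k$ are necklace
groups of the same rank as~$H$.  Moreover,
\begin{equation} \label{eq:moved}
  \text{if $g \in H$ fixes $v$ and moves $vx$, where $x \in X$, then
    $H_{vx} \neq 1$.}
\end{equation}
Indeed, in this situation $H_v$ is transitive on~$X$.  The group $G$
itself is a necklace group, given by the rose, and $G_v=G$ for
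all~$v$.  The results of the previous section give the following
substitute for the subgroup induction property.

\begin{theorem} \label{thm:structure}
  Let $L \le G$ be finitely generated.  Then $L_v$ is a necklace group
  for all sufficiently long words~$v$.  If $s=2$, then each of these
  groups is cyclic or conjugate in $G$ to $\langle a_0^{d_0},
  a_1^{d_1} \rangle$, for some $d_0,d_1$ coprime to~$m$.
\end{theorem}

\begin{proof}
  For the first assertion, apply Lemma~\ref{lem:stabilize},
  Proposition~\ref{prop:stable} and Lemma~\ref{lem:necklace}(3) to a
  finitely generated subgroup of $F$ that maps onto~$L$.

  Now let $s=2$, and let $\Gamma$ be a necklace graph for a non-cyclic
  group.  Then $Z(\Gamma)$ has rank two, so a spanning tree determines
  two fundamental cycles.  Each contains an edge that the other omits.
  By~\eqref{eq:criterion}, one of them consists of all $0$-edges and
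  the other of all $1$-edges, and both are directed.  As $\Gamma$ is
  connected and $Z(\Gamma)$ has rank two, they share exactly one
  vertex.
\end{proof}

Next we show that necklace groups branch over their commutator
subgroups.

\begin{lemma} \label{lem:branch}
  Let $H$ be a necklace group.
  \begin{enumerate}
  \item[(1)] We have $\lambda_v(H_v') \le H'$ for every vertex $v$.
  \item[(2)] If $H$ is not cyclic and $|v| \ge s$, then $(H')_v = H_v$
    and $\lambda_v(\gamma_3(H_v)) \le H''$.
  \item[(3)] If $H$ is not cyclic, then $H$ is not soluble.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may assume that $H = \pi(F(\Gamma,u))$ for a necklace
  graph~$\Gamma$.

  (1) By induction and conjugation in $H$, it suffices to treat $v=0$.
  If $d_0=0$, then $H = \lambda_0(H_0)$ and we are done.  Suppose that
  $d_0>0$, and put $R = H_0 \cap \ker\epsilon_{s-1}$.  We claim that
  \begin{equation} \label{eq:R}
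    \lambda_0(R) \le H \qquad \text{and} \qquad R \le (H')_0 .
  \end{equation}

  The set $S = \{ h \in H_0 \mid \lambda_0(h) \in H \}$ is a normal
  subgroup of~$H_0$.  Consider a closed path inside a $0$-bead
  of~$\Gamma$, based at a vertex~$w$.  The element $g$ that it spells
  does not involve~$a_0$.  Hence $g = \lambda_0(g_0)$, where $g_0$ is
  spelled by the same path in~$\Gamma^*$.  Since $\Gamma \times X$ is
  connected, some path from $u$ to $w$ in $\Gamma$ spells an element
  $p$ that fixes the vertex~$0$.  Its section $p_0$ is spelled by a
  path from $u$ to $w$ in~$\Gamma^*$.  From
  \[
  \lambda_0(p_0\, g_0\, p_0^{-1}) = p\,g\,p^{-1} \in H
  \]
  we see that $p_0 g_0 p_0^{-1} \in S$.  The $0$-beads of $\Gamma$ are
  the $(s-1)$-beads of~$\Gamma^*$, and contracting them leaves a
  circle.  So the elements just found generate $R$ as a normal
  subgroup of~$H_0$, and $R \le S$.  If $t \in H$ moves the vertex $0$
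  and $r \in R$, then $[t,\lambda_0(r)] \in H'$ fixes $0$ and has
  section $r$ there.  This proves~\eqref{eq:R}.

  Now $H_0' \le R$, and \eqref{eq:sum} shows that $\epsilon$ vanishes
  on $\lambda_0(H_0')$.  Therefore
  $\lambda_0(H_0') \le H \cap G' = H'$.

  (2) Put $H^{(k)} = H_{0^k}$ and $N^{(k)} = (H')_{0^k}$.  Then
  $N^{(k)}$ is normal in $H^{(k)}$, and by~(1) it contains
  $(H^{(k)})'$.  If $H^{(k)}$ is transitive on $X$, then the
  projections of $N^{(k)}$ at the vertices of $X$ are conjugate.  If
  not, then only the projection at $0$ can be non-trivial.  In both
  cases \eqref{eq:transfer} gives
  \begin{equation} \label{eq:grow}
    \tau\epsilon(N^{(k)}) \subseteq \epsilon(N^{(k+1)}).
  \end{equation}

  Choose a spanning tree of $\Gamma$.  Let $h \in H$ be one of the
  generators given by the edges outside the tree.  There are at least
  two such edges, so the cycle corresponding to $h$ omits some edge,
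  say one with label $i \in \{0,\ldots,s-1\}$.
  By~\eqref{eq:criterion} we have $\epsilon_i(h)=0$.  Thus
  $\tau^{i+1}\epsilon(h)$ is an element of $\epsilon(H^{(i+1)})$ whose
  coordinate with index $s-1$ vanishes.  The graph of $H^{(i)}$ has a
  $0$-edge, so we may apply the second part of~\eqref{eq:R} to
  $H^{(i)}$.  This gives $\tau^{i+1}\epsilon(h) \in
  \epsilon(N^{(i+1)})$, and then $\tau^s\epsilon(h) \in
  \epsilon(N^{(s)})$ by~\eqref{eq:grow}.

  It follows that $\epsilon(N^{(s)}) = \epsilon(H^{(s)})$, and so
  $N^{(s)} = H^{(s)}$.  Conjugating in $H$ and projecting further, we
  get $(H')_v = H_v$ whenever $|v| \ge s$.  For such a $v$, let
  $c \in H_v'$ and $y \in H_v$.  Choose $g \in \stab_{H'}(v)$ with
  $g_v = y$.  By~(1),
  \[
  \lambda_v([c,y]) = [\lambda_v(c),g] \in H''.
  \]

  (3) By (2), a subgroup of $H'$ maps onto a non-cyclic necklace
  group.  So there is no soluble non-cyclic necklace group of least
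  derived length.
\end{proof}

The next lemma implies that proper quotients of necklace groups are
virtually nilpotent.  For the Basilica group this was proved by
Francoeur~\cite{Francoeur}.

\begin{lemma} \label{lem:normal}
  Let $H$ be a non-cyclic necklace group and let
  $1 \ne N \trianglelefteq H$.  Then $\lambda_v(\gamma_3(H_v)) \le N$
  for all sufficiently long words~$v$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:moved}, the group $N$ moves a vertex in some~$O_k$.  As
  $N$ is normal, it moves every $w \in O_k$.
  Lemmas~\ref{lem:commutator} and~\ref{lem:branch}(1) give
  $\lambda_w(H_w'') \le N$ for all these~$w$.  Now apply
  Lemma~\ref{lem:branch}(2) to each~$H_w$.  It yields the assertion
  for $|v| \ge k+s$, since $H_v=1$ unless $v$ lies below~$O_k$.
\end{proof}

\begin{proposition} \label{prop:closed}
  Let $H$ be a necklace group, let $P$ be a subgroup of finite index,
  and let $N \trianglelefteq P$.  Then $N$ is closed in~$H$.
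\end{proposition}

\begin{proof}
  We may assume that $H$ is not cyclic.  The number of $P$-orbits on
  $O_k$ is non-decreasing in $k$ and at most $|H:P|$.  Fix $k$ so
  large that this number is constant from $k$ onwards.  Then, for
  $v \in O_k$ and $l \ge k$, the vertices of $O_l$ below $v$ lie in a
  single $P$-orbit.  By Lemma~\ref{lem:normal}, applied to the normal
  core of~$P$, we may also assume that
  $\lambda_w(\gamma_3(H_w)) \le P$ whenever $|w| \ge k$.

  Let $V = \{ v \in X^k \mid N_v \neq 1 \}$ and let $v \in V$.
  By~\eqref{eq:moved}, the group $N$ moves a vertex $w$ below $v$ with
  $H_w \ne 1$.  Lemma~\ref{lem:commutator} gives
  $\lambda_w(\gamma_3(H_w)') \le N$.  By Lemma~\ref{lem:branch}(3),
  the normal subgroup $\gamma_3(H_w)'$ of $H_w$ is non-trivial.  So
  Lemma~\ref{lem:normal}, applied to~$H_w$, shows that for all large
  $l$ we have
  \begin{equation} \label{eq:inN}
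    \lambda_y(\gamma_3(H_y)) \le N
  \end{equation}
  for every $y \in O_l$ below~$w$.  Conjugating by $P$, we obtain
  \eqref{eq:inN} for every $y \in O_l$ below~$v$.

  Choose an $l \geq k$ that works for all $v \in V$, and let $W$ be
  the set of vertices of $O_l$ that lie below~$V$.  Then
  \[
  \prod\nolimits_{y \in W} \gamma_3(H_y) \le \psi_l(\stab_N(l)) \le
  \prod\nolimits_{y \in W} H_y ,
  \]
  all coordinates outside $W$ being trivial.  The quotient of the two
  outer groups is finitely generated and nilpotent, and all $H_y$ are
  residually finite.  Hence $\psi_l(\stab_N(l))$ is closed in
  $\prod_{y \in X^l} H_y$.  Therefore $\stab_N(l)$ is closed in
  $\stab_H(l)$, and thus in~$H$.  Finally, $N$ is a finite union of
  cosets of $\stab_N(l)$.
\end{proof}

Combining this with Lemma~\ref{lem:subdirect}, we obtain the following.

\begin{corollary} \label{cor:closed}
  Let $M \le L \le G$.  Suppose that, for every $v \in X^k$, the
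  projection $L_v$ is a necklace group and $M_v$ has finite index
  in~$L_v$.  Then $\psi_k(\stab_M(k))$ is closed in
  $\prod_{v \in X^k} L_v$.
\end{corollary}

\section{Subgroup separability}

In this section we prove the results stated in the introduction.

\subsection{Dense subgroups}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:dense}}]
  Let $M$ be a dense subgroup of~$L$.  Choose a finitely generated
  $\hat L \le F$ with $\pi(\hat L) = L$, and put
  $\hat M = \hat L \cap \pi^{-1}(M)$.  By Lemma~\ref{lem:stabilize}
  and Proposition~\ref{prop:stable}, there is a $k$ such that
  $\hat L_v$ is a necklace subgroup for all $v \in X^k$.

  For each such $v$, the group $\stab_M(v)$ is dense in the open
  subgroup $\stab_L(v)$.  The map $g \mapsto \epsilon(g_v)$ is a
  homomorphism from $\stab_L(v)$ onto $\epsilon(L_v)$, and all
  subgroups of $\epsilon(L_v)$ are closed.  Hence
  \[
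  \epsilon(\hat M_v) = \epsilon(M_v) = \epsilon(L_v) = \epsilon(\hat L_v).
  \]
  By Proposition~\ref{prop:full}, there is an $l \ge k$ such that
  $M_w = L_w$ for all $w \in X^l$.  These are necklace groups, so
  Corollary~\ref{cor:closed} shows that $\stab_M(l)$ is closed in
  $\stab_L(l)$.  It is also dense there.  Thus
  $\stab_M(l) = \stab_L(l)$, and $L = M \stab_L(l) = M$.

  The second assertion follows, because a maximal subgroup of infinite
  index is dense.
\end{proof}

\subsection{Two generators}
For $L \le G$, we call the topology that the profinite topology of $G$
induces on $L$ the \textit{$G$-topology}.  It is at most as fine as
the profinite topology of~$L$.

\begin{proposition} \label{prop:induced}
  Let $s=2$ and let $L \le G$ be finitely generated.  Then the
  $G$-topology on $L$ is the profinite topology of~$L$.
\end{proposition}

\begin{proof}
  Let $N$ be a normal subgroup of finite index in~$L$.  We need to
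  show that $N$ is open in the $G$-topology.  For this it suffices to
  find a finite-index subgroup of $N$ that is closed in $L$ in the
  $G$-topology.

  \smallskip

  \noindent \underline{Case 1}: $L$ is a cyclic necklace group.  Then
  $\epsilon$ is injective on $L$, and
  $N = L \cap \epsilon^{-1}(\epsilon(N))$ is closed in the
  $G$-topology.

  \smallskip

  \noindent \underline{Case 2}: $L$ is a non-cyclic necklace group.
  We first observe that every necklace group $J$ of rank two satisfies
  \begin{equation} \label{eq:gamma3}
    J \cap \gamma_3(G) = \gamma_3(J).
  \end{equation}
  Indeed, $J = \langle g,h \rangle$, where the vectors
  $\epsilon(g),\epsilon(h) \in \Z^2$ have determinant $\delta \ne 0$.
  We have $J \cap G' = J'$, and $J'/\gamma_3(J)$ is generated by the
  image of $[g,h]$.  Modulo $\gamma_3(G)$ this commutator equals
  $[a_0,a_1]^\delta$, which has infinite order by~\eqref{eq:PR}.  This
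  proves~\eqref{eq:gamma3}.

  By Lemma~\ref{lem:normal}, there is a $k$ such that
  $\lambda_v(\gamma_3(L_v)) \le N$ for all $v \in X^k$.  Let
  \[
  \chi \colon \stab_G(k) \longrightarrow
  \prod\nolimits_{v \in X^k} G/\gamma_3(G)
  \]
  be the homomorphism induced by~$\psi_k$.  Each $L_v$ is trivial or a
  necklace group of rank two.  So \eqref{eq:gamma3} shows that
  $L \cap \ker\chi \le N$, and consequently
  \[
  \stab_N(k) = L \cap \chi^{-1}\big(\chi(\stab_N(k))\big).
  \]
  As $\chi$ takes values in a finitely generated nilpotent group, the
  right-hand side is closed in the $G$-topology.

  \smallskip

  \noindent \underline{Case 3}: $L$ is arbitrary.  By
  Theorem~\ref{thm:structure}, there is a $k$ such that all $L_v$ with
  $v \in X^k$ are necklace groups.  By Corollary~\ref{cor:closed}, the
  group $\psi_k(\stab_N(k))$ is closed in $\prod_{v \in X^k} L_v$.  By
  Cases 1 and 2, the profinite topology of this product is the one
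  induced from $\prod_{v \in X^k} G$.  The map
  $\psi_k \colon \stab_G(k) \to \prod_{v \in X^k} G$ is continuous and
  injective.  Hence $\stab_N(k)$ is closed in the $G$-topology of
  $\stab_L(k)$, and thus in that of~$L$.
\end{proof}

\begin{theorem} \label{thm:two}
  The group $G_{m,2}$ is subgroup separable.
\end{theorem}

\begin{proof}
  Let $H \le G = G_{m,2}$ be finitely generated, let $g$ lie in the
  closure of $H$, and put $L = \langle H,g \rangle$.  The closure of
  $H$ is a subgroup, so $H$ is dense in $L$ in the $G$-topology.  By
  Proposition~\ref{prop:induced} it is dense in the profinite topology
  of~$L$.  Theorem~\ref{thm:dense} gives $H=L$, that is, $g \in H$.
\end{proof}

\subsection{Three or more generators}
For $s \ge 3$ the group $G$ has a subgroup with a Heisenberg quotient
that is not detected by the finite quotients of~$G$.

\begin{theorem} \label{thm:three}
  Let $s \ge 3$ and let $p$ be a prime not dividing~$m$.  Then
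  $\langle a_0,a_1 \rangle$ has a normal subgroup $N$ of index $p^3$
  such that $[a_0,a_1]$ lies in the closure of $N$ in $G$, but not
  in~$N$.
\end{theorem}

\begin{proof}
  Put $H = \langle a_0,a_1 \rangle$, and write $b_0,b_1$ for the
  generators of~$G_{m,2}$.  Let $i \in \{0,1\}$ and $y \in X^2$.
  By~\eqref{eq:recursion}, the automorphism $a_i$ maps $y\,0^{s-2}$ to
  $y^{b_i}\,0^{s-2}$.  Its section at $y\,0^{s-2}$ is $a_i$ if $y=00$,
  and is trivial otherwise.  Likewise, the section of $b_i$ at $y$ is
  $b_i$ if $y=00$, and is trivial otherwise.  So the injective map
  \[
  y_1 y_2 \cdots y_n \longmapsto
  y_1\,0^{s-2}\,y_2\,0^{s-2} \cdots y_n\,0^{s-2},
  \qquad y_1,\ldots,y_n \in X^2,
  \]
  intertwines the actions of $b_i$ and~$a_i$.  Hence $a_i \mapsto b_i$
  defines an epimorphism $H \to G_{m,2}$.  By~\eqref{eq:PR}, it follows
  that $H$ maps onto the Heisenberg group over $\Z/p\Z$, with
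  $[a_0,a_1]$ mapping to a central element of order~$p$.  Let $N$ be
  the kernel.  The elements
  \[
  c_n = \big[a_0^{m^n},a_1^{m^n}\big] \in H, \qquad n \ge 1,
  \]
  satisfy $c_n \equiv [a_0,a_1]^{m^{2n}}$ modulo~$N$.

  We claim that $c_n \to 1$ in~$G$.  We have
  $a_0^m = (a_{s-1},\ldots,a_{s-1})$ and $a_i = \lambda_0(a_{i-1})$
  for $i \neq 0$.  So, for distinct indices $i,j$ and integers
  $\alpha,\beta$,
  \[
  \lambda_0\big([a_{i-1}^{\alpha},a_{j-1}^{\beta}]\big) =
  \big[a_i^{\alpha'},a_j^{\beta'}\big],
  \]
  where $\alpha' = m\alpha$ if $i=0$ and $\alpha'=\alpha$ otherwise,
  and similarly for~$\beta'$.  Applying this $sn$ times, and using
  $s \ge 3$ for the second equality, we obtain
  \[
  c_n = \lambda_{0^{sn}}([a_0,a_1]) = \lambda_{0^{sn-1}}([a_1,a_2]).
  \]
  The elements $a_1$ and $a_2^{a_0}$ are supported on the disjoint
  subtrees $T_0$ and $T_1$, so they commute.  Hence
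  $[a_1,a_2] \in \gamma_3(G)$.  Lemma~\ref{lem:normal}, applied to
  $G$, now shows that every normal subgroup of finite index in $G$
  contains $c_n$ for all large~$n$.  This proves the claim.

  Whenever $p-1$ divides $n$, we have $c_n^{-1}[a_0,a_1] \in N$.
  These elements converge to $[a_0,a_1]$, which does not lie in~$N$.
\end{proof}

The group $N$ has finite index in a finitely generated group and is
therefore finitely generated.  Thus Theorems~\ref{thm:two}
and~\ref{thm:three} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
  The group $\Lambda$ has a subgroup of finite index that is
  isomorphic to a finitely generated subgroup of~$G$.  By
  \cite[Lemma~1]{GW}, if a finitely generated group has a maximal
  subgroup of infinite index, then so does each of its finite-index
  subgroups.  So the first assertion follows from
  Theorem~\ref{thm:dense}.  Subgroup separability passes to subgroups
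  and to overgroups of finite index, by \cite[Lemma~1.1]{Scott}.  So
  the second assertion follows from Theorem~\ref{thm:two}.
\end{proof}

\end{document}
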